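\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[Graded flags and Richardson orbits]
{Graded flags and the $\Delta$-filtered module of a Richardson orbit in $\SO_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each parabolic subgroup of an orthogonal group, Baur, Erdmann and Parker
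attached a $\Delta$-filtered module $M(\bd)$ for the Auslander algebra of
$k[T]/T^n\rtimes C_2$, and they proved that it has no self-extensions.
We give a short proof of this theorem. It rests on a single calculation with
matrix units, and no dimension of a $\Hom$ or $\Ext$ space has to be
determined. The calculation also gives a normal form for $M(\bd)$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ whose characteristic is not $2$.
Richardson~\cite{ri} proved that a parabolic subgroup of a reductive group has
a dense orbit on the nilradical of its Lie algebra. For $\SL_N$, the work of
Hille and R\"ohrle~\cite{hr} and of Br\"ustle, Hille, Ringel and
R\"ohrle~\cite{bhrr} translates this orbit into a $\Delta$-filtered module
without self-extensions for the Auslander algebra $A_n$ of $k[T]/T^n$.

For $\SO_N$, Baur, Erdmann and Parker~\cite{bep} use the Auslander algebra
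$D_n$ of $k[T]/T^n\rtimes C_2$ instead. Guided by the Richardson elements
of~\cite{ba} and~\cite{bg}, they build a $D_n$-module $M(\bd)$ from the block
sizes $\bd$ of the parabolic subgroup. It is a direct sum of extensions
$E(I,J)$ between modules $\Delta(I)$ and $\Delta(J)$, where $I$ and $J$ are
signed subsets of $\{1,\dots,n\}$. Their main theorem
\cite[Theorem~9.6]{bep} says that $M(\bd)$ has no self-extensions and that its
restriction to $A_n$ has $\Delta$-dimension vector $\bd$.

The aim of this note is a simpler proof. The only earlier proof we know is the
one in~\cite{bep}. It transfers a vanishing theorem of~\cite{bhrr} to $D_n$ by
induction and restriction, counts homomorphisms by initial segments, and
computes the dimensions of extension groups, first without and then with signs.
It then shows that one of these groups is cyclic, by constructing a basis of a
$\Hom$ space and comparing the kernels of its members. We replace all of these
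steps by Proposition~\ref{prop:gen}, which gives generators over $k[T]$ for the
extensions between any two modules $\Delta(I)$, $\Delta(J)$. Generators can be
found modulo $T$, and there almost every matrix unit becomes zero. In the cases
we need, either one generator is left or none.

Several ingredients come from earlier work. The description of
$\Delta$-filtered modules by flags is the graded form of the one
in~\cite{hr} and~\cite{bhrr}, and Lemma~\ref{lem:ext} is the usual description
of $\Ext^1$ by cocycles. The module $M(\bd)$ is due to~\cite{bep}, and so is
the idea of removing self-extensions by extending along a cyclic generator.
The vanishing in Corollary~\ref{cor:ext}(a) is not new either. For $A_n$ and
nested sets it is in~\cite{bhrr}, and Jensen and Su~\cite{js} show, over
$\mathbb{C}$, that one of the two $A_n$-extension groups between $\Delta(I)$ and
$\Delta(J)$ vanishes exactly when $I$ and $J$ are strongly separated in the
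sense of~\cite{lz}. For rank one modules in Grassmannian cluster categories,
Jensen, King and Su \cite[Proposition~5.6]{jks} test the vanishing of $\Ext^1$
by reducing modulo a central element, much as we reduce modulo $T$; those
groups are computed by Baur and Bogdanic~\cite{bb}. Our proof does not depend
on any of these results.

The note is arranged as follows. Section~\ref{s:motivation} recalls the setting.
In Section~\ref{s:flags} we express $\Delta$-filtered modules and their
extensions in terms of flags. Section~\ref{s:gen} contains the calculation, and
in Section~\ref{s:main} we define $M(\bd)$ and prove the theorem
(Theorem~\ref{thm:main}). The Appendix checks that our explicit definitions give
the same modules as those in~\cite{bep}.

\section{Motivation}\label{s:motivation}

A composition $\bd=(d_1,\dots,d_n)$ of $N$ into positive parts determines a
group $P(\bd)$ of block upper triangular matrices in $\SL_N$. Its orbits on the
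nilradical correspond to the $\Delta$-filtered $A_n$-modules of
$\Delta$-dimension vector $\bd$, and the dense orbit corresponds to the one
without self-extensions (\cite{hr}, \cite{bhrr}).

In $\SO_N$ the block sizes are \emph{symmetric}, that is, $d_i=d_{n+1-i}$. The
module $M(\bd)$ is the counterpart of the dense orbit proposed in~\cite{bep},
and it is assembled from pairs of subsets which are mirror images of each
other. We stress that the theorem is about this particular module. It would be
a weaker statement that some $D_n$-module without self-extensions restricts to
$\Delta$-dimension vector $\bd$, since for that one could put signs on the
module of~\cite{bhrr}.

\section{$\Delta$-filtered $D_n$-modules as graded flags}\label{s:flags}

All modules are finite-dimensional. A \emph{graded} space is a vector space
$V=V^+\oplus V^-$. A linear map between graded spaces is \emph{even} if it
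preserves signs and \emph{odd} if it reverses them.

We take $D_n$ as given by its quiver and mesh relations
\cite[Appendix]{bep}. The vertices are $i^{\pm}$ for $1\le i\le n$, and the
arrows are $\alpha\colon i^{\pm}\to(i+1)^{\mp}$ and
$\beta\colon(i+1)^{\pm}\to i^{\pm}$. So a $D_n$-module consists of graded spaces
$V_1,\dots,V_n$, odd maps $\alpha\colon V_i\to V_{i+1}$ and even maps
$\beta\colon V_{i+1}\to V_i$, where $V_{n+1}=0$, and the relations are
\[
\alpha\beta=\beta\alpha\quad\text{on } V_i\qquad(2\le i\le n).
\]
The same data without the grading define an $A_n$-module, and restriction to
$A_n$ forgets the grading. The standard module $\Delta(i^{\pm})$ has
$V_1=\dots=V_i=k$, of sign $\pm$, joined by identity maps $\beta$; the other
$V_j$ and all maps $\alpha$ are zero. It restricts to the standard
$A_n$-module $\Delta(i)$. A module is \emph{$\Delta$-filtered} if it has a
filtration with standard quotients, and the multiplicities of these quotients
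form its \emph{$\Delta$-dimension vector}.

\begin{lemma}\label{lem:flags}
A $\Delta$-filtered $D_n$-module is the same as a flag of graded spaces
\[
V=V_1\supseteq V_2\supseteq\dots\supseteq V_{n+1}=0
\]
with an odd operator $x$ on $V$ such that $xV_i\subseteq V_{i+1}$ for all $i$.
The homomorphisms are the even maps which preserve the flags and commute with
$x$. The multiplicity of $\Delta(i^{\pm})$ is $\dim(V_i/V_{i+1})^{\pm}$.
\end{lemma}

\begin{proof}
The maps $\beta$ are injective in a standard module, hence in every
$\Delta$-filtered module. If we regard them as inclusions, the relations say
that all the maps $\alpha$ are restrictions of one operator $x$. Conversely,
given a flag and $x$, each $V_i$ with its induced flag is a submodule, and the
quotient of $V_i$ by $V_{i+1}$ is a direct sum of copies of $\Delta(i^+)$ and
$\Delta(i^-)$ with the stated multiplicities.
\end{proof}

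We write $x$ for the operator of any such module. For two of them, $W$ and $V$,
consider the spaces of linear maps
\begin{align*}
\fp=\fp(W,V)&=\{f\colon W\to V\mid fW_i\subseteq V_i\text{ for all }i\},\\
\fn=\fn(W,V)&=\{f\colon W\to V\mid fW_i\subseteq V_{i+1}\text{ for all }i\},
\end{align*}
and put
\[
\partial\colon\fp\to\fn,\quad \partial f=xf-fx,
\qquad\qquad H(W,V)=\fn/\partial\fp .
\]
Since $\partial$ exchanges even and odd maps, $H(W,V)$ is the direct sum of an
even and an odd part. We have $x\,\partial f=\partial(xf)$ and
$\fn\subseteq\fp$, so $H(W,V)$ is a $k[T]$-module with
\begin{equation}\label{eq:T}
T[\phi]=[x\phi]=[\phi x].
\end{equation}
The action of $T$ is nilpotent. For odd $\phi\in\fn$, let $E_\phi$ be the
module with flag $(V_i\oplus W_i)_i$ and operator
$\left(\begin{smallmatrix}x&\phi\\0&x\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:ext}
Sending $[\phi]$ to the sequence $0\to V\to E_\phi\to W\to0$ identifies the odd
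part of $H(W,V)$ with $\Ext^1_{D_n}(W,V)$. The pushout of $[\phi]$ along
$g\in\End_{D_n}(V)$ is $[g\phi]$.
\end{lemma}

\begin{proof}
The middle term $U$ of an extension is $\Delta$-filtered, and each sequence
$0\to V_i\to U_i\to W_i\to0$ is exact. Lifting a homogeneous basis of $W$
adapted to its flag splits all these sequences of graded spaces at once. So the
extension has the form $E_\phi$. An equivalence $E_\phi\to E_{\phi'}$ is a
matrix $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$, with
$f\in\fp$ even, which intertwines the two operators. This condition reads
$\phi-\phi'=\partial f$. Finally,
$\left(\begin{smallmatrix}g&0\\0&1\end{smallmatrix}\right)$ is a homomorphism
$E_\phi\to E_{g\phi}$, which gives the last claim.
\end{proof}

\section{Generators for the extensions between the $\Delta(I)$}\label{s:gen}

A \emph{signed set} is a subset of $[n]=\{1,\dots,n\}$ whose elements, taken in
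order, carry alternating signs. Inclusions, unions and other set operations
will ignore the signs. Two sets are \emph{nested} if one contains the other.

\begin{definition}\label{def:Delta}
For a signed set $I$, the module $\Delta(I)$ is the following flag with
operator. The space $V$ has a basis $(v_b)_{b\in I}$, where $v_b$ has the sign
of $b$, and $V_i$ is spanned by the $v_b$ with $b\ge i$. The operator $x$ sends
each basis vector to the next one in increasing order, and the last one to zero.
\end{definition}

Let $I$ and $J$ be signed sets, and write $(w_a)_{a\in J}$ for the basis
belonging to $\Delta(J)$. For $a\in J$ and $b\in I$, let $e_{ab}$ be the linear
map which sends $w_a$ to $v_b$ and the other basis vectors to zero. We set
\[
e_{ab}=0\quad\text{if $a\notin J$ or $b\notin I$.}
\]
Then $\fp(\Delta(J),\Delta(I))$ is spanned by the $e_{ab}$ with $a\le b$, and
$\fn(\Delta(J),\Delta(I))$ by those with $a<b$.

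A \emph{switch from $J$ to $I$} is a pair $a<b$ of consecutive elements of the
symmetric difference of $I$ and $J$ such that $a\in J$ and $b\in I$. For a
switch $(a,b)$, let $a^*$ be the least element of $I$ greater than $a$.

\begin{prop}\label{prop:gen}
The $k[T]$-module $H=H(\Delta(J),\Delta(I))$ is generated by the classes
$[e_{aa^*}]$, where $(a,b)$ runs through the switches from $J$ to $I$.
\end{prop}

\begin{proof}
As $T$ is nilpotent, it suffices to show that these classes span $H/TH$. List
$I\cup J\cup\{0,n+1\}$ as $u_0<u_1<\dots<u_m$, and let $\varepsilon_t$ be the
image of $e_{u_tu_{t+1}}$ in $H/TH$, for $0\le t<m$.

(1) \emph{If $a<c<b$ for some $c\in I\cup J$, then $[e_{ab}]\in TH$. Hence the
$\varepsilon_t$ span $H/TH$.}

We may assume that $a\in J$ and $b\in I$. If $c\in I$, then the predecessor
$b'$ of $b$ in $I$ satisfies $a<b'$, and $e_{ab}=xe_{ab'}$. If $c\in J$, then
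the successor $a'$ of $a$ in $J$ satisfies $a'<b$, and $e_{ab}=e_{a'b}x$. Now
use~\eqref{eq:T}.

(2) \emph{If $c=u_t$ lies in $I\cap J$, then $\varepsilon_{t-1}=\varepsilon_t$.}

The image of $xe_{cc}$ in $H/TH$ is $\varepsilon_t$. This is clear if
$u_{t+1}\in I$. Otherwise $\varepsilon_t=0$, while $xe_{cc}$ is either zero or
of the form $e_{cb}$ with $b>u_{t+1}$, so its image is zero by~(1). In the same
way, according as $u_{t-1}$ is in $J$ or not, we see that the image of
$e_{cc}x$ is $\varepsilon_{t-1}$. The two images agree because
$xe_{cc}-e_{cc}x=\partial e_{cc}$.

(3) Given $t$, choose $p\le t$ maximal and $q>t$ minimal with
$u_p,u_q\notin I\cap J$. By~(2) we have
$\varepsilon_p=\varepsilon_t=\varepsilon_{q-1}$. But $\varepsilon_p=0$ unless
$u_p\in J$, and $\varepsilon_{q-1}=0$ unless $u_q\in I$. So if
$\varepsilon_t\ne0$, then $(a,b)=(u_p,u_q)$ is a switch from $J$ to $I$. In
that case $u_{p+1}=a^*$, and $\varepsilon_t=\varepsilon_p$ is the image of
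$e_{aa^*}$.
\end{proof}

Write $J\preceq I$ if every element of $J\setminus I$ is smaller than every
element of $I\setminus J$. Nested sets satisfy both $J\preceq I$ and
$I\preceq J$.

\begin{definition}\label{def:E}
Let $J\preceq I$. If $I$ and $J$ are nested, there is no switch and we put
$\theta=0$. Otherwise there is exactly one switch $(a,b)$ from $J$ to $I$, with
$a=\max(J\setminus I)$, and we put
\[
\theta=\begin{cases}
e_{aa^*}&\text{if $e_{aa^*}$ is odd,}\\
xe_{aa^*}&\text{if $e_{aa^*}$ is even.}
\end{cases}
\]
We define $E(I,J)=E_\theta$, so that there is an exact sequence
\begin{equation}\label{eq:E}
0\to\Delta(I)\to E(I,J)\to\Delta(J)\to0 .
\end{equation}
\end{definition}

Thus the operator of $E(I,J)$ consists of two Jordan blocks and at most one
further non-zero entry.

\begin{cor}\label{cor:ext}
Let $I$ and $J$ be signed sets with $J\preceq I$.
\begin{enumerate}
\item[(a)] $\Ext^1_{D_n}(\Delta(I),\Delta(J))=0$.
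\item[(b)] Every element of $\Ext^1_{D_n}(\Delta(J),\Delta(I))$ is the pushout
of~\eqref{eq:E} along an endomorphism $p(x^2)$ of $\Delta(I)$, for some
polynomial $p$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Proposition~\ref{prop:gen} and Lemma~\ref{lem:ext}. There is no switch
from $I$ to $J$, which gives~(a). In~(b) the group is zero if the sets are
nested. Otherwise $H(\Delta(J),\Delta(I))$ is spanned by the classes
$[x^je_{aa^*}]$, $j\ge0$. Their parities alternate, so the odd part is spanned
by the classes $[x^{2j}\theta]$.
\end{proof}

\section{The module $M(\bd)$ and its self-extensions}\label{s:main}

Let $\bd=(d_1,\dots,d_n)$ be a symmetric composition of $N$. Put $d_i'=d_i$ if
$N$ is even and $d_i'=d_i-1$ if $N$ is odd. A middle entry of $\bd$ has the
parity of $N$, so $d_i'$ is even if $i=\frac{n+1}2$. For $l\ge1$ let
\begin{align*}
I^l&=\{i\mid d_i'\ge 2l\}\cup\{i>\tfrac{n+1}2\mid d_i'=2l-1\},\\
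J^l&=\{i\mid d_i'\ge 2l\}\cup\{i<\tfrac{n+1}2\mid d_i'=2l-1\}.
\end{align*}
If $N$ is odd we also allow $l=0$, with $I^0=[n]$ and $J^0=\emptyset$. The
signs are fixed by giving $+$ to the largest element of each non-empty $I^l$
and $-$ to the largest element of each non-empty $J^l$. These sets have two
properties:
\begin{enumerate}
\item[(A)] $J^l\preceq I^l$ for all $l$;
\item[(B)] if $l\ne m$, then each of $I^l,J^l$ is nested with each of $I^m,J^m$.
\end{enumerate}
Indeed, (A) is immediate from the definition, and so is (B) if $l$ or $m$ is
zero. For $1\le l<m$ we have
$I^m\cup J^m\subseteq\{i\mid d_i'\ge2l\}=I^l\cap J^l$.

\begin{definition}\label{def:M}
We set $M(\bd)=\bigoplus_l E(I^l,J^l)$. Only finitely many summands are
non-zero.
\end{definition}

\begin{ex}
Let $\bd=(2,1,1,2,2,1,1,2)$. There is one summand, given by the sets
\[
I^1=\{1^-,4^+,5^-,6^+,7^-,8^+\},\qquad J^1=\{1^+,2^-,3^+,4^-,5^+,8^-\}
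\]
of \cite[Example~8.4]{bep}. The switch is $(3,6)$, and $3^*=4$. Since $e_{34}$
is even, $\theta=xe_{34}=e_{35}$. So $M(\bd)$ arises from
$\Delta(I^1)\oplus\Delta(J^1)$ by changing $xw_3=w_4$ to $xw_3=w_4+v_5$.
\end{ex}

\begin{theorem}[Baur--Erdmann--Parker]\label{thm:main}
For every symmetric composition $\bd$, the $\Delta$-filtered $D_n$-module
$M(\bd)$ has the following properties.
\begin{enumerate}
\item[(i)] $\Ext^1_{D_n}(M(\bd),M(\bd))=0$.
\item[(ii)] Its restriction to $A_n$ has $\Delta$-dimension vector $\bd$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The module $M(\bd)$ is filtered by the $\Delta(K)$, where $K$ runs through
the list of all $I^m$ and $J^m$. So it suffices to show that
$\Ext^1(E(I^l,J^l),\Delta(K))=0$ for all $l$ and all such $K$.
From~\eqref{eq:E} we get the exact sequence
\begin{multline*}
\Hom(\Delta(I^l),\Delta(K))\xrightarrow{\ \delta\ }
\Ext^1(\Delta(J^l),\Delta(K))\\
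\longrightarrow\Ext^1(E(I^l,J^l),\Delta(K))
\longrightarrow\Ext^1(\Delta(I^l),\Delta(K)),
\end{multline*}
in which $\delta$ is given by pushout. By (A) and (B) we always have
$K\preceq I^l$, so the last term is zero by Corollary~\ref{cor:ext}(a). If $K$
is not $I^l$, then $K$ and $J^l$ are nested, so the second term is zero for the
same reason. If $K$ is $I^l$, then $\delta$ is onto by
Corollary~\ref{cor:ext}(b). In both cases the third term is zero.

(ii) By Lemma~\ref{lem:flags}, the multiplicity of $\Delta(i)$ is the number of
sets in the list which contain $i$. Now $i$ lies in both $I^l$ and $J^l$ for
$1\le l\le d_i'/2$. If $d_i'$ is odd, then $i\ne\frac{n+1}2$, and $i$ also lies
in exactly one of the two sets with $2l-1=d_i'$. So $i$ lies in exactly $d_i'$
sets with $l\ge1$. For odd $N$ it lies in $I^0$ as well. The total is $d_i$.
\end{proof}

\begin{remark}
The proof of (i) uses only (A) and (B). It therefore applies to every finite
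family of pairs with these two properties, whatever the signs, and with no
symmetry between $I^l$ and $J^l$. In particular, $E(I,J)$ has no
self-extensions whenever $J\preceq I$, which includes
\cite[Proposition~7.6]{bep}. With $D_n$ defined by its quiver and relations,
the proof is valid over any field.
\end{remark}

\appendix

\section{Comparison with the original definitions}

Here we check that Definition~\ref{def:M} gives the module of
\cite[Definition~9.3]{bep}.

\subsection{The modules $\Delta(I)$}\label{a:Delta}

In~\cite{bep}, $\Delta(I)$ is a submodule of one of the projective modules
$P(1^{\pm})$ whose standard factors are indexed by $I$.

By the relations, a non-zero path starting at $1^{\pm}$ can be rewritten as at
most $n-1$ arrows $\alpha$ followed by arrows $\beta$. So the $i$-th space of
$P(1^{\pm})$ has dimension at most $n-i+1$. Our module $\Delta([n])$, with $1$
signed $\pm$, is generated by $v_1$ and attains these bounds. Hence it is
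$P(1^{\pm})$.

Let $U$ be a non-zero submodule. Since $x$ has a one-dimensional kernel, we have
$\dim U_i/xU_i\le1$, so $U_{i+1}$ is either $U_i$ or $xU_i$. If $u$ is a
homogeneous vector in $U_1\setminus xU_1$, then the non-zero vectors among
$u,xu,x^2u,\dots$ form a basis as in Definition~\ref{def:Delta}. Thus the two
definitions of $\Delta(I)$ agree.

\subsection{The modules $E(I,J)$}

In~\cite{bep}, $\Delta(I)$ is embedded in a module $Q=P(1^{\pm})$, and
$\Ext^1(\Delta(J),\Delta(I))$ is made into a module for
$\Gamma=\End(Q/\Delta(I))$ through the connecting map from
$\Hom(\Delta(J),Q/\Delta(I))$. Then $E(I,J)$ is defined as the middle term of a
generator of this $\Gamma$-module.

An element of $\Gamma$ lifts to an endomorphism of the projective module $Q$.
The lift is even and commutes with the single Jordan block $x$, so it is a
polynomial $p(x^2)$. Conversely, every such polynomial preserves $\Delta(I)$
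and so gives an element of $\Gamma$. By naturality of the connecting map, this
element acts on $\Ext^1$ as the pushout along $p(x^2)$.
Corollary~\ref{cor:ext}(b) now shows that the generators are the classes
$[p(x^2)\theta]$ with $p(0)\ne0$. For these, $p(x^2)$ is an automorphism of
$\Delta(I)$. So every generator has middle term isomorphic to $E_\theta$.

The module $E(I,J)$ is also described in~\cite{bep} as the only middle term
without self-extensions. This follows from the usual open orbit argument. All
the middle terms have the same graded flag $V$, and their operators are points
of the odd part of $\fn(V,V)$. The group of even automorphisms of the flag acts
on this vector space by conjugation, and the differential of the orbit map is
$-\partial$. By Lemma~\ref{lem:ext}, the differential is onto for a module
without self-extensions, so its orbit is open. Two open orbits in a vector
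space coincide.

\subsection{The sets $I^l$ and $J^l$}

For odd $N$, the algorithm of \cite[Section~9]{bep} first subtracts
$(1,\dots,1)$ from $\bd$ and records the summand $P(1^+)$. Here $n$ is odd, so
by~\ref{a:Delta} this summand is $\Delta(I^0)=E(I^0,J^0)$.

For either parity of $N$, the vector which remains at the start of the $l$-th
pass has entries $\max(d_i'-2l+2,0)$. An index whose entry is at least $2$ is
put into both sets. An index whose entry is $1$ is put into one of them,
according to its side of $\frac{n+1}2$; as position $i$ is labelled $n+1-i$
there, the first set receives the upper half. This produces our $I^l$ and
$J^l$, and the signs are chosen in the same way. The $l$-th summand is then
taken to be $\Delta(I^l)\oplus\Delta(J^l)$ if the two sets are equal, and
$E(I^l,J^l)$ otherwise. Both cases agree with Definition~\ref{def:E}.

\end{document}
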